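\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\CTLS}{\ensuremath{\mathsf{CTL}^*}}
\newcommand{\CTLD}{\ensuremath{\mathsf{CTL}_\infty}}
\newcommand{\CTLSD}{\ensuremath{\mathsf{CTL}^*_\infty}}
\newcommand{\mCTL}{\ensuremath{\mu\mathsf{CTL}_\infty}}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\EG}{\exists^\infty\mathsf{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dbs}{\approx_{\mathit{dbs}}}
\newcommand{\id}{\mathrm{id}}

\title{Expressive Completeness for\\ Branching Bisimulation Equivalence}
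\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which regular branching time properties are invariant under
branching bisimulation equivalence with explicit divergence. In linear time
temporal logic, omitting the next state modality loses no property that is
invariant under stuttering. We show that this fails in branching time. There is
an invariant \CTL{} formula that cannot be expressed in \CTLS{} without the next
state modality, and no family of invariant modalities of bounded arity recovers
all invariant \CTL{} formulas.

Fixed points do recover them. Our main theorem is that the invariant fragment of
the modal $\mu$-calculus, and hence of monadic second-order logic, is exactly
the logic built from until, divergence and fixed points. This holds on finite as
well as on arbitrary structures, and there are corresponding theorems for
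divergence sensitive and divergence blind stuttering equivalence. Moreover,
invariance is decidable: it is EXPTIME-complete for \CTL{} and the
$\mu$-calculus, and 2EXPTIME-complete for \CTLS.
\end{abstract}

\noindent\emph{Key words and phrases:} temporal logic, modal $\mu$-calculus,
expressive completeness, stuttering equivalence, branching bisimulation
equivalence, explicit divergence.

\section{Introduction}

A standard way of verifying a large system is to abstract from its internal
activity and to minimise it before checking a property. For branching time
properties one minimises modulo \emph{stuttering equivalence} \cite{BCG88} or
\emph{branching bisimulation equivalence} \cite{GW96}, two notions that were
related by De Nicola \& Vaandrager \cite{DV95}. Van Glabbeek, Luttik \&
Tr\v{c}ka \cite{GLT09} showed that in the presence of deadlock and parallel
composition one needs the variant \emph{with explicit divergence}. They also
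supplied matching logics \CTLD{} and \CTLSD, in which the next state modality is
absent but finite paths can be told from infinite ones. Equivalence of two
states amounts to their agreeing on all formulas of either logic.

A theorem of this kind says which \emph{states} a logic can distinguish. It does
not say which \emph{properties} the logic can express. Minimisation is sound for
every property that is invariant under the equivalence, so one would like a
logic that expresses all such properties, and a way of recognising them.

For strong bisimulation equivalence such a logic is known. Janin \& Walukiewicz
\cite{JW96} proved that the invariant properties definable in monadic
second-order logic (MSO) are those definable in the modal $\mu$-calculus, and
Colcombet, Doumane \& Kuperberg \cite{CDK25} recently proved the same for finite
structures. For stuttering in linear time the picture is complete too. Peled \&
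Wilke \cite{PW97} showed that every stutter-invariant \LTL{} formula can be
written without the next state modality, Etessami \cite{Et99} gave a logic for
the stutter-invariant $\omega$-regular properties, and Peled, Wilke \& Wolper
\cite{PWW98} showed that invariance of \LTL{} formulas is PSPACE-complete. In
this paper we answer the three corresponding questions for branching time.

First, the theorem of Peled \& Wilke does not carry over. The \CTL{} formula
\[
 \exists\F\bigl(\neg p\wedge\neg q\wedge\forall\F(p\vee q)
 \wedge\exists\mathsf{X}p\wedge\exists\mathsf{X}q\bigr)
\]
is invariant under stuttering equivalence, yet it has no equivalent in \CTLSD.
Adding a few more operators will not help. Even if we add \emph{all} invariant
modalities up to a given arity, some invariant \CTL{} formula remains
inexpressible (Theorem~\ref{nobase}).

Second, the theorem of Janin \& Walukiewicz does carry over. Let \mCTL{} be
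\CTLD{} with least and greatest fixed points. We translate every invariant
sentence of the $\mu$-calculus effectively into \mCTL{} (Theorem~\ref{main}). It
follows that \mCTL{} is the invariant fragment of MSO. Changing or omitting its
divergence modality gives the invariant fragments for the two stuttering
equivalences of \cite{DV95}.

Third, deciding invariance has the same complexity as deciding satisfiability
(Theorem~\ref{decide}). For this we show that on finite structures the
equivalence is generated by strong bisimilarity and the contraction of single
transitions.

The logic \mCTL{} is a state-based relative of $\mu$-$\mathsf{ACTL}$ without the
next state modality \cite{FGR92} and of the fragment of the $\mu$-calculus
introduced by Mateescu \& Wijs \cite{MW14}, who proved that it induces the right
equivalence on states. Our contribution is that a logic of this kind misses no
invariant regular property. Syntactic characterisations of other semantic
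properties of $\mu$-calculus formulas can be found in \cite{FV18}. Invariance
under stuttering in branching time is also the topic of a thesis by Gross
\cite{Gr08}; we have not had access to it, and so cannot compare it with our
counterexample.

The obstacle to a translation is that an invariant formula cannot insist that a
transition be taken: $\exists(\varphi\U\psi)$ holds as soon as $\psi$ does. In
linear time one simply waits for the next change of label. In branching time a
transition may discard options without changing the label, and whether it does
so depends on the equivalence of two arbitrary substructures. Our translation
never tries to decide this. It builds an automaton whose steps may be stretched
over regions of a structure, and these regions need not consist of equivalent
states. Correctness is proved by turning the regions into a new structure that
is equivalent to the given one.

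\section{Colourings and invariance}\label{sec:prelim}

Atomic propositions are drawn from an infinite supply. When discussing a formula
we fix a finite set $\mathbf{AP}$ containing those that occur in it, and put
$\Sigma=2^{\mathbf{AP}}$. A \emph{Kripke structure} $K=(S,L,\to)$ has a
labelling $L:S\to\Sigma$ and a transition relation ${\to}\subseteq S\times S$,
which need not be total. A transition is \emph{silent} if its source and target
have the same label. States of different structures are compared in the disjoint
union.

\begin{defi}
Let $\C$ be a function that assigns a \emph{colour} to each state. A path is
\emph{monochrome} if all its states have the same colour. A colour $D\neq\C(s)$
is an \emph{exit} of $s$ if some monochrome path from $s$, possibly without
transitions, ends in a state with a successor of colour $D$. The state $s$ is
\emph{divergent} if there is an infinite monochrome path from $s$.

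The colouring $\C$ is \emph{admissible} if any two states of the same colour
have the same label and the same exits, and are either both divergent or both
not. We write $s\approx t$ if $\C(s)=\C(t)$ for some admissible $\C$.
\end{defi}

\noindent
By \cite[Sections 2, 3 and 6]{GLT09}, the admissible colourings are the
consistent and divergence preserving ones, and $\approx$ is an equivalence
relation, namely \emph{branching bisimulation equivalence with explicit
divergence}. It contains strong bisimilarity. A formula is \emph{invariant} if
it has the same truth value in any two states related by $\approx$.

Let $K^\lambda$ be $K$ with a self-loop added to every state without successors,
and let $K^\circ$ be $K$ with a self-loop added to every state. Two states of
$K$ are \emph{divergence sensitive stuttering equivalent}, $s\approx_s t$, iff
$s\approx t$ in $K^\lambda$. They are \emph{divergence blind stuttering
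equivalent}, $s\dbs t$, iff $s\approx t$ in $K^\circ$. Both relations contain
$\approx$; see \cite[Sections 2 and 3]{GLT09}.

For admissible $\C$, the \emph{quotient} $K/\C$ has the colours as its states.
It has a transition from each colour to each of its exits, and a self-loop on
each divergent colour. Clearly $s\approx\C(s)$. We call a structure
\emph{reduced} if it is finite and has no cycle of silent transitions through
two or more states. The strongly connected components of the silent transitions
form an admissible colouring. Hence every state of a finite structure is
equivalent to a state of a reduced one.

A state is a \emph{bottom state} for $\C$ if it has no successor of its own
colour, except possibly itself. If $\C$ is admissible, a bottom state has a
successor in every exit of its colour, and it has a self-loop iff its colour is
divergent. If $s$ is not divergent, or if the structure is reduced, then some
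monochrome path leads from $s$ to a bottom state.

We interpret \CTL{} and \CTLS{} using maximal paths, and write $\Diamond$ for
$\exists\mathsf{X}$ and $\Box$ for its dual. Both logics are contained in the
$\mu$-calculus. The logic \CTLSD{} of \cite{GLT09} is \CTLS{} without
$\mathsf{X}$, extended with a path formula $\infty$ that is true of the infinite
paths. Its sublogic \CTLD{} has the two modalities $\exists(\varphi\U\psi)$ and
$\EG\varphi$; the latter asks for an infinite path all of whose states satisfy
$\varphi$. It can express $\exists\G$ and $\forall\F$. All state formulas of
\CTLSD{} are invariant \cite[Section 6]{GLT09}. In this paper conjunctions are
finite.\footnote{In \cite{GLT09} infinite conjunctions are allowed in order to
deal with infinite structures. With those, every class of finite pointed
structures that is closed under $\approx$ is definable, whether it is regular or
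not.}

\section{The next state modality cannot be eliminated}

For $n\geq2$, let $e$ abbreviate $\neg p_1\wedge\dots\wedge\neg p_n$, and
consider the \CTL{} formula
\[
 \theta_n=\exists\F\bigl(e\wedge\forall\F\neg e\wedge
 \Diamond p_1\wedge\dots\wedge\Diamond p_n\bigr).
\]

\begin{lem}\label{theta}
The formula $\theta_n$ is invariant under $\approx$ and under $\approx_s$.
\end{lem}
\begin{proof}
Let $\C$ be admissible, $\C(s)=\C(t)$ and $s\models\theta_n$. Let $s'$ be a
state reachable from $s$ that satisfies the conjunction in $\theta_n$. By
following exits, $t$ reaches a state $t'$ of the same colour as $s'$. As
$s'\models e\wedge\forall\F\neg e$, this colour is not divergent, so we may take
$t'$ to be a bottom state. The formula $e\wedge\forall\F\neg e$ is invariant and
therefore holds in $t'$. For each $i$, the colour of a $p_i$-successor of $s'$
is an exit of $s'$, so $t'$ has a successor of that colour. Thus
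$t\models\theta_n$.

The validity of $\theta_n$ is the same in $K$ and in $K^\lambda$, which gives
the claim for $\approx_s$.
\end{proof}

\noindent
Following the idea of a \emph{base} of modalities \cite{RM01}, we now allow
additional operators. We require nothing of them except invariance.

\begin{defi}
An \emph{invariant modality} of arity $k$ is a class $O$ of pointed Kripke
structures over propositions $r_1,\dots,r_k$ that is closed under $\approx$. The
state formula $O(\varphi_1,\dots,\varphi_k)$ holds in a state $s$ of $K$ iff
$(K',s)\in O$, where $K'$ is $K$ relabelled so that $r_j$ holds exactly where
$\varphi_j$ does.
\end{defi}

\begin{thm}\label{nobase}
Let $k\geq0$ and $n=2^k+1$. No formula of \CTLSD{} extended with all invariant
modalities of arity at most $k$ is equivalent to $\theta_n$, not even on finite
total structures. In particular, $\theta_2$ is not expressible in \CTLSD.
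\end{thm}
\begin{proof}
Take a structure with states $x_1,\dots,x_n$, where $x_i$ has label $\{p_i\}$,
and states $t_j,u_j$ for $j\geq0$ with the empty label. Its transitions are
\[
 x_i\to x_i,\qquad t_{j+1}\to t_j,\qquad u_j\to t_j,\qquad u_j\to x_i,\qquad
 t_j\to x_i\ \text{ if } i\not\equiv j \pmod n .
\]
The part reachable from any state is finite and total. Every $u_j$ satisfies
$\theta_n$ and no $t_j$ does. Let $H_m=\{t_j,u_j\mid j\geq m\}$. It suffices to
show that each state formula of the extended logic has a constant truth value on
some $H_m$. We use structural induction; atomic propositions and Boolean
connectives are immediate.

Consider $\exists\psi$, and let the maximal state subformulas of $\psi$ be
constant on $H_m$, with $m\geq1$. A maximal path from a state of $H_{m+1}$
consists of a nonempty finite prefix in $H_m$, followed by an infinite path from
one of $x_1,\dots,x_n,t_{m-1}$. Since $\psi$ does not contain $\mathsf{X}$, its
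validity does not depend on the prefix. Every state of $H_{m+1}$ reaches both
$t_{m+1}$ and $t_m$ within $H_m$, and each of $x_1,\dots,x_n,t_{m-1}$ is a
successor of one of these two states. So all continuations are available from
every state of $H_{m+1}$, and $\exists\psi$ is constant on $H_{m+1}$.

Now consider $O(\varphi_1,\dots,\varphi_{k'})$ with $k'\leq k$, and let all
$\varphi_j$ be constant on $H_m$. As $n>2^k$, two states $x_i\neq x_{i'}$ have
the same label in the relabelled structure. Choose $\ell\geq m$ with
$\ell\equiv i\pmod n$. Give one colour to $H_\ell$, one to $\{x_i,x_{i'}\}$, and
a colour of its own to every other state. Then $t_\ell$ has a successor in every
colour that is entered by a transition leaving $H_\ell$. Every state of $H_\ell$
reaches $t_\ell$ within $H_\ell$, and none is divergent. So the colouring is
admissible for the relabelled structure, and the formula is constant on
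$H_\ell$.
\end{proof}

\section{Adding fixed points to \CTLD}\label{sec:mu}

\begin{defi}
The formulas of \mCTL{} are generated by
\[
 \varphi::=\ \top\ \mid\ p\ \mid\ X\ \mid\ \neg\varphi\ \mid\
 \varphi\wedge\varphi\ \mid\ \exists(\varphi\U\varphi)\ \mid\ \EG\varphi\
 \mid\ \mu X.\varphi ,
\]
where in $\mu X.\varphi$ every free occurrence of $X$ is \emph{positive}, that
is, under an even number of negations. Variables denote sets of states, $\mu$
denotes the least fixed point, and $\nu$ is its dual. A \emph{sentence} is a
formula without free variables.
\end{defi}

\noindent
Both modalities are definable in the $\mu$-calculus, so \mCTL{} is a fragment of
it.

\begin{exa}
The formula $\theta_n$ is equivalent to
\[
 \exists\F\,\nu Z.\bigl(e\wedge\forall\F\neg e\wedge
 \exists(Z\U p_1)\wedge\dots\wedge\exists(Z\U p_n)\bigr).
\]
A state that satisfies the conjunction in $\theta_n$ forms a post-fixed point by
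itself. Conversely, the fixed point contains no infinite path. So from each of
its states one reaches a state of $Z$ without successors in $Z$, and that state
has a $p_i$-successor for every $i$. This fixed point resembles the modality
that Dawar \& Otto \cite{DO09} needed on finite transitive frames.
\end{exa}

\begin{lem}\label{easy}
Every sentence of \mCTL{} is invariant.
\end{lem}
\begin{proof}
Fix an admissible colouring, and call a set \emph{saturated} if it is a union of
colour classes. A path from $s$ can be matched from any state of the same colour
by a path that visits the same colours in the same order. An infinite path can
be matched by an infinite one, since it either changes colour infinitely often
or ends in a divergent colour. Hence both modalities map saturated sets to
saturated sets. So do complements and arbitrary unions, and therefore, by
ordinal iteration, least fixed points. By structural induction every formula
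denotes a saturated set whenever its free variables do.
\end{proof}

\noindent
For the converse we use four standard results. An infinite sequence of
\emph{priorities}, taken from a finite set of natural numbers, is \emph{even} if
the largest priority that occurs infinitely often is even. In all games a player
who cannot move loses.

\begin{enumerate}
\item[(A)] Satisfiability of $\mu$-calculus sentences is decidable, and every
satisfiable sentence has a finite model \cite{Ko88,Wi01}.

\item[(B)] From a $\mu$-calculus sentence $\chi$ one can compute a finite set
$Q$, an element $q_0\in Q$, a priority function $\Omega$ on $Q$, and a relation
$\Delta\subseteq Q\times\Sigma\times2^Q$, such that $s\models\chi$ iff there is
an accepting run from $s$ \cite{JW95}. A \emph{run} is a tree whose nodes carry
pairs in $S\times Q$, with $(s,q_0)$ at the root. If a node carries $(t,q)$,
then the first components of its children form the set of successors of $t$, and
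the second components form a set $Q'$ with $(q,L(t),Q')\in\Delta$. The run is
\emph{accepting} if the sequence of priorities on every infinite branch is even.

\item[(C)] Parity games are positionally determined, and every $\omega$-regular
language is accepted by a deterministic parity automaton, which can be computed
\cite{EJ91,GTW02}.

\item[(D)] Let $W$ be a finite set with a priority function. For $w\in W$ let
$\beta_w$ be a formula whose free variables are among the $X_v$ ($v\in W$) and
occur positively. Successive elimination of the variables from the equations
$X_w=\beta_w$ yields sentences $\psi_w$, built from the $\beta_v$ by
substitution and fixed point operators, such that $s\models\psi_w$ iff Verifier
wins the following game from $(s,w)$ \cite{AN01,BKMP19}. At $(s,w)$ Verifier
chooses a valuation $V$ under which $\beta_w$ holds in $s$. Refuter then chooses
the next position $(t,v)$, subject to $t\in V(X_v)$. Verifier wins an infinite
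play iff its sequence of priorities is even.
\end{enumerate}

\begin{lem}\label{finite}
Let $s$ be a state of a finite structure $M$, and $\chi$ a $\mu$-calculus
sentence. If $\chi$ holds in some state $t\approx s$, then it holds in such a
state of a finite structure.
\end{lem}
\begin{proof}
Let $\C$ be admissible with $\C(s)=\C(t)$. Every state reachable from $t$ has
one of the finitely many colours that occur in $M$. Treat these colours as fresh
propositions. A state of colour $C$ has exit $D\neq C$ iff it satisfies
$\exists(C\U D)$, and it is divergent iff it satisfies $\EG C$. So there is a
sentence $\gamma$ saying that the current state has colour $\C(s)$, and that
every reachable state has exactly one colour and has the label, exits and
divergence which that colour has in $M$. The sentence $\chi\wedge\gamma$ is
satisfiable, so by (A) it has a finite model. The colours of $M$ and of the
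reachable part of this model together form an admissible colouring.
\end{proof}

\section{Translating from the $\mu$-calculus to \mCTL}\label{sec:translation}

Throughout this section $\varphi$ is a sentence of the $\mu$-calculus, not
necessarily invariant, and $(Q,q_0,\Omega,\Delta)$ is the automaton that (B)
provides for its \emph{negation}. We construct a sentence $\varphi^\sharp$ of
\mCTL.

A \emph{kind} is a pair $\kappa=(a,d)\in\Sigma\times\{0,1\}$. The kind
$\kappa(s)$ of a state $s$ consists of its label and a bit that is $1$ iff
$s\to s$. We write $N(s)$ for the set of successors of $s$ other than $s$. The
next definition describes the part of a run that can stand for a single state
after stuttering has been inserted.

\begin{defi}
Let $q\in Q$, let $\kappa=(a,d)$ be a kind, and let $I$ be a finite set. A
\emph{$(q,\kappa,I)$-block} is a tree whose nodes carry elements of $Q$ and are
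divided into \emph{inner nodes} and \emph{ports}. The root is inner and carries
$q$. Every port is a leaf and has a \emph{name} in $I$. We require the
following.
\begin{enumerate}
\item[(i)] If an inner node carries $q'$ and its children carry the set $Q'$,
then $(q',a,Q')\in\Delta$. The sequence of priorities on every infinite branch
is even.
\item[(ii)] Below every inner node there are ports with every name in $I$.
\item[(iii)] If $d=0$, there is no infinite branch. If $d=1$, every inner node
lies on an infinite branch.
\end{enumerate}
The \emph{outcome} of a port is $(i,c,q')$, where $i$ is its name, $q'$ is the
element of $Q$ it carries, and $c$ is the largest priority of an inner node
above it.
\end{defi}

\begin{defi}
A \emph{link} is a subset of $Q\times\Omega(Q)\times Q$. A set $R$ of links
\emph{intercepts} $(q,\kappa)$ if every $(q,\kappa,R)$-block has a port with an
outcome $(r,c,q')$ such that $(q,c,q')\in r$.
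\end{defi}

\noindent
Interception is decidable by (A). Indeed, a $\mu$-calculus sentence can describe
the blocks without such a port, using propositions for the elements of $Q$, for
the names, and for the largest priority seen so far.

Consider an infinite word $(a_0,r_0)(a_1,r_1)\cdots$ of labels and links. A
\emph{thread} through it is a sequence $q_0,c_0,q_1,c_1,\dots$ that starts in
the initial state $q_0$ and has $(q_j,c_j,q_{j+1})\in r_j$ for all $j$. The word
is \emph{good} if
\begin{itemize}
\item[--] there is no thread for which $c_0,c_1,\dots$ is even, and
\item[--] $a_j\neq a_{j+1}$ for infinitely many $j$.
\end{itemize}
The first condition is familiar from the complementation of tree automata
\cite{GTW02}. The second will compensate for the inability of our modalities to
enforce a transition.

The good words form an $\omega$-regular language. Take a deterministic parity
automaton for it, with set of states $W$ and initial state $w_0$, and write
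$w\cdot(a,r)$ for its transitions. After taking a product with a subset
construction, we may assume that each $w\in W$ determines a set
$P(w)\subseteq Q$, with
\[
 P(w_0)=\{q_0\},\qquad
 P(w\cdot(a,r))=\{q'\mid(q,c,q')\in r\text{ for some }q\in P(w)
 \text{ and some }c\}.
\]

\begin{defi}\label{sharp}
Let $w\in W$, let $\kappa=(a,d)$, and let $R$ be a set of links. Write $Y_r$ for
the variable $X_{w\cdot(a,r)}$, write $Y$ for $\bigvee_{r\in R}Y_r$, and let
$\hat a$ be the conjunction of literals that describes the label $a$. Put
\[
 \nabla(w,\kappa,R)=\nu Z.\Bigl(\hat a\ \wedge\
 \bigwedge_{r\in R}\exists(Z\U Y_r)\ \wedge\
 \neg\exists\bigl(\neg Y\U(\neg Y\wedge\neg Z)\bigr)\ \wedge\ \delta_d\Bigr),
\]
where $\delta_0=\neg\EG\neg Y$ and $\delta_1=\EG Z$. Let $\beta_w$ be the
disjunction of all $\nabla(w,\kappa,R)$ such that $R$ intercepts $(q,\kappa)$
for every $q\in P(w)$. All variables occur positively, and we let
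$\varphi^\sharp$ be the sentence $\psi_{w_0}$ given by (D).
\end{defi}

\noindent
The following two lemmas enclose $\varphi^\sharp$ from both sides.

\begin{lem}\label{complete}
Let $s_0$ be a state of a reduced structure $M$. If every state equivalent to
$s_0$ satisfies $\varphi$, then $s_0\models\varphi^\sharp$.
\end{lem}
\begin{proof}
Consider the following finite parity game. At a position $(s,q)$, with $s$ a
state of $M$, Builder chooses the set $O$ of outcomes of some
$(q,\kappa(s),N(s))$-block. Pathfinder chooses $(t,c,q')\in O$. This round has
priority $c$, and play continues from $(t,q')$. Builder wins an infinite play
iff its sequence of priorities is even.

\emph{Claim.} Pathfinder wins from $(s_0,q_0)$.

\emph{Proof of claim.} Suppose that Builder has a winning strategy. Start with a
block witnessing her first move. Identify each port, with outcome $(t,c,q')$
say, with the root of a fresh block witnessing her reply at $(t,q')$, and
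continue in this way. In the resulting tree $T$ every node is an inner node of
exactly one block. If that block was chosen at $(s,q)$, give the node label
$L(s)$ and colour $s$. Colour each state of $M$ by itself.

As $s\notin N(s)$, a monochrome path in $T$ stays among the inner nodes of one
block. By (ii) a node of colour $s$ has $N(s)$ as its set of exits, and by (iii)
it is divergent iff $s\to s$. So the colouring is admissible, and the root of
$T$ is equivalent to $s_0$.

On the other hand, by (i) the elements of $Q$ carried by $T$ form a run on $T$.
An infinite branch either stays in one block from some point on, or traces a
play won by Builder. In both cases its sequence of priorities is even. So the
root of $T$ satisfies $\neg\varphi$, contrary to the assumption.

\emph{Application of the claim.} Let $D$ be the set of positions $(s,q)$ won by
Pathfinder, and let $\sigma$ be a positional strategy that wins from all of
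them. For $t\in N(s)$ define the link
\[
 r_{s,t}=\{(q,c,q')\mid (s,q)\in D,\text{ and $\sigma$ answers some move of
 Builder at $(s,q)$ by }(t,c,q')\},
\]
and let $R_s=\{r_{s,t}\mid t\in N(s)\}$.

If $(s,q)\in D$, then $R_s$ intercepts $(q,\kappa(s))$. To see this, take a
$(q,\kappa(s),R_s)$-block. Replace each port named $r$ by sibling copies of it,
one named $t$ for each $t\in N(s)$ with $r_{s,t}=r$. This gives a
$(q,\kappa(s),N(s))$-block. Let $(t,c,q')$ be the answer of $\sigma$ to its set
of outcomes. Then $(r_{s,t},c,q')$ is an outcome of the original block, and
$(q,c,q')\in r_{s,t}$.

We now describe a strategy for Verifier in the game of (D), starting from
$(s_0,w_0)$. She maintains $\{s\}\times P(w)\subseteq D$ at each position
$(s,w)$. Initially this holds by the claim. At $(s,w)$ she plays
\[
 V(X_v)=\{t\in N(s)\mid v=w\cdot(L(s),r_{s,t})\}.
\]
By the previous paragraph $\nabla(w,\kappa(s),R_s)$ is a disjunct of $\beta_w$.
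Under $V$, each of its variables $Y_r$ contains a successor of $s$, and $Y$
denotes $N(s)$. A path from $s$ either stays in $s$ or enters $N(s)$ as soon as
it leaves $s$. It follows that $Z=\{s\}$ is a post-fixed point, so the move is
legal. Refuter must reply with some $(t,w\cdot(L(s),r_{s,t}))$, where
$t\in N(s)$. Since $\sigma$ never leaves $D$, the condition is maintained.

An infinite play follows a path $s_0,s_1,\dots$ that uses no self-loops,
together with the run of the word automaton on the letters
$(L(s_j),r_{s_j,s_{j+1}})$. As $M$ is reduced, the label changes infinitely
often. Every thread through this word yields a play from $(s_0,q_0)$ in which
Pathfinder follows $\sigma$, so its sequence of priorities is not even. Hence
the word is good, and Verifier wins.
\end{proof}

\begin{lem}\label{sound}
Let $s_0$ be a state of a reduced structure $M$. If $s_0\models\varphi^\sharp$,
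then some state equivalent to $s_0$ satisfies $\varphi$.
\end{lem}
\begin{proof}
Fix a positional winning strategy for Verifier. At each winning position $(s,w)$
it provides a valuation, and we fix a disjunct $\nabla(w,(a,d),R)$ of $\beta_w$
that holds in $s$ under this valuation. We write $Y_r$, $Y$ and $Z$ also for the
sets of states that these expressions denote, $Z$ being the greatest fixed
point. Thus $s\in Z$, and all states of $Z$ have label $a$.

A \emph{history} is a sequence $(s_0,w_0)\,r_0\,(s_1,w_1)\,r_1\cdots$, infinite
or ending in a position, in which
\[
 r_j\in R,\qquad s_{j+1}\in Y_{r_j},\qquad w_{j+1}=w_j\cdot(L(s_j),r_j),
\]
with $R$ and $Y_{r_j}$ taken at $(s_j,w_j)$. An infinite history is a play won
by Verifier, so its word $(L(s_0),r_0)(L(s_1),r_1)\cdots$ is good. For a finite
history $h$ we write $w_h$, $a_h$, $d_h$, $R_h$, $Y_{h,r}$, $Y_h$ and $Z_h$ for
the data of its last position.

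We define a structure $K$. Its states are the pairs $(h,z)$ with $h$ a finite
history and $z\in Z_h$, and $(h,z)$ has label $L(z)$. There are two sorts of
transitions:
\begin{itemize}
\item[--] an \emph{inner} transition $(h,z)\to(h,z')$ whenever $z\to z'$ and
$z'\in Z_h$, except when $z=z'$ and $d_h=0$;
\item[--] an \emph{outer} transition $(h,z)\to(h',t)$, with name $r\in R_h$,
whenever $t\in Y_{h,r}$ and either $z\to t$ or $z=t$. Here $h'$ is $h$ followed
by $r\,(t,w_h\cdot(a_h,r))$.
\end{itemize}
Let $k_0=(h_0,s_0)$, where $h_0$ consists of the position $(s_0,w_0)$ alone.

\emph{First we show that $k_0\approx s_0$.} Give colour $z$ to the state $z$ of
$M$ and to all states $(h,z)$ of $K$. We must check that $(h,z)$ has $N(z)$ as
its set of exits, and that it is divergent iff $z\to z$.

By construction, every exit of $(h,z)$ is in $N(z)$. A monochrome path contains
only finitely many outer transitions, for otherwise it would produce an infinite
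history whose labels are eventually constant. An infinite monochrome path from
$(h,z)$ therefore contains an inner transition, and this implies $z\to z$.

Conversely, as long as $z\in Y_h$ there is an outer transition from $(h,z)$ to
another state of colour $z$. As we have just seen, this cannot go on forever. So
a monochrome path leads from $(h,z)$ to a state $(g,z)$ with $z\notin Y_g$. By
the third conjunct of $\nabla$, every successor of $z$ lies in $Z_g\cup Y_g$.
Hence $(g,z)$ has a successor of each colour in $N(z)$. If $z\to z$, then $z$
has an infinite path outside $Y_g$ and so violates $\delta_0$. In that case
$d_g=1$, and $(g,z)$ has a self-loop. Thus the colouring is admissible.

\emph{Next we show that $k_0\models\varphi$.} Suppose not, and take an accepting
run from $k_0$. Let $x$ be a node of the run that carries $((h,z),q)$ with
$q\in P(w_h)$; the root is such a node. Cut each branch of the subtree at $x$
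just after its first outer transition, and make the node reached a port with the
name of that transition.

The result is a $(q,(a_h,d_h),R_h)$-block. Condition (i) is inherited from the
run. For the other two, note that every path of $K$ from the state carried by a
node can be followed in the run from that node. Each $z'\in Z_h$ satisfies
$\exists(Z_h\U Y_{h,r})$ for each $r\in R_h$. A shortest witnessing path uses no
self-loops, so it yields a sequence of inner transitions from $(h,z')$ followed
by an outer transition named $r$. (If $z'\in Y_{h,r}$, use the outer transition
with $t=z'$.) This gives (ii). If $d_h=0$, there is no infinite sequence of
inner transitions, because $M$ is reduced. If $d_h=1$, the conjunct $\delta_1$
provides such a sequence from every state $(h,z')$. This gives (iii).

Since $R_h$ intercepts $(q,(a_h,d_h))$, the block has a port $x'$ with an
outcome $(r,c,q')$ such that $(q,c,q')\in r$. The node $x'$ carries a pair
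$((h',t),q')$, where $h'$ extends $h$ by the link $r$ and one position, and
$q'\in P(w_{h'})$. So the argument can be repeated from $x'$. Starting at the
root, we obtain an infinite branch of the run, an infinite history, and a thread
through the word of that history. The priorities of the thread are the maxima of
consecutive finite segments of the branch, so they form an even sequence. This
contradicts the word being good.
\end{proof}

\begin{thm}\label{main}
For a sentence $\varphi$ of the $\mu$-calculus the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\varphi$ is invariant on finite structures;
\item[\rm(2)] $\varphi$ is invariant on all structures;
\item[\rm(3)] $\varphi$ is equivalent to a sentence of \mCTL.
\end{enumerate}
In that case $\varphi$ is equivalent to $\varphi^\sharp$, which can be computed
from $\varphi$.
\end{thm}
\begin{proof}
By Lemma~\ref{easy}, (3) implies (2), and trivially (2) implies (1). Assume (1),
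and let $s$ be a state of a finite structure. By Lemma~\ref{finite}, applied to
$\varphi$ and to $\neg\varphi$, all states equivalent to $s$ agree with $s$ on
$\varphi$, also in infinite structures. Lemmas~\ref{complete} and~\ref{sound}
now show that $\varphi$ and $\varphi^\sharp$ agree on reduced structures. Both
sentences are invariant on finite structures, so they agree on all finite
structures. By (A) they are equivalent.
\end{proof}

\noindent
In particular, every invariant \CTLS{} formula can be expressed in \mCTL.

\begin{cor}\label{mso}
Fix a finite set $\mathbf{AP}$. A class of pointed Kripke structures is
definable in MSO and closed under
\begin{itemize}
\item[--] $\approx$ iff it is definable in \mCTL;
\item[--] $\approx_s$ iff it is definable in \mCTL{} with $\exists\G$ in place
of $\EG$;
\item[--] $\dbs$ iff it is definable in \mCTL{} without $\EG$.
\end{itemize}
The same statements hold if only finite structures are considered.
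\end{cor}
\begin{proof}
The $\mu$-calculus is contained in MSO. Conversely, an MSO-definable class that
is closed under strong bisimilarity is definable in the $\mu$-calculus, by
\cite{JW96} for arbitrary structures and by \cite{CDK25} for finite ones. With
Theorem~\ref{main} this gives the first statement.

For $\psi$ in \mCTL, obtain $\psi^\lambda$ by replacing $\EG$ by $\exists\G$,
and $\psi^\circ$ by deleting all occurrences of $\EG$. Adding self-loops does
not affect the until modality. Hence $\psi^\lambda$ holds in a state of $K$ iff
$\psi$ holds in that state of $K^\lambda$, and so $\psi^\lambda$ is invariant
under $\approx_s$. Conversely, an MSO-definable class closed under $\approx_s$
is closed under $\approx$, so it is defined by some $\psi$. It contains $(K,s)$
iff it contains $(K^\lambda,s)$, and therefore it is also defined by
$\psi^\lambda$. The same argument with $K^\circ$ and $\psi^\circ$ applies to
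$\dbs$.
\end{proof}

\section{Branching bisimulation equivalence in terms of contractions}

By Theorem~\ref{main}, invariance can be decided by testing whether $\varphi$
and $\varphi^\sharp$ are equivalent. To obtain an optimal algorithm we break the
equivalence into steps that concern two states only.

\begin{defi}\label{contr}
A silent transition $u\to v$ with $u\neq v$ is \emph{contractible} if
\begin{enumerate}
\item[(a)] it lies on a cycle of silent transitions, or
\item[(b)] every successor of $u$ outside $\{u,v\}$ is a successor of $v$, and
$u\to u$ implies $v\to v$.
\end{enumerate}
A \emph{contraction} deletes a contractible transition and identifies its source
and target. Let $\equiv$ be the least equivalence on finite pointed structures
that contains strong bisimilarity and relates each of them to its contractions.
\end{defi}

\noindent
Condition (b) adapts the rewriting of finite acyclic graphs in \cite{GW96}. On
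acyclic graphs one can work upwards from the leaves. With cycles this is not
possible, since the equivalence of two states may depend on itself. We get
around this by first making the structure larger.

\begin{lem}\label{contrsound}
In any structure, each state is equivalent to its image under a contraction.
\end{lem}
\begin{proof}
If (a) holds, let $B$ be the strongly connected component of $u$ with respect to
silent transitions. Otherwise let $B=\{u,v\}$. Give one colour to $B$ and its
image, and let every other state share a colour with its image only. In the
first case $B$ and its image are strongly connected, contain a cycle, and have
the same successors outside. In the second case $v\not\to u$. Then $u$, $v$ and
their common image have as exits the successors of $v$ outside $B$, and each of
them is divergent iff $v\to v$. In both cases the colouring is admissible.
\end{proof}

\noindent
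We identify a colour with the set of its states. A colour $B$ \emph{depends on}
a colour $D\neq B$ if at least two states of $D$ are successors of states of
$B$.

\begin{lem}\label{acyclic}
Let $\C$ be an admissible colouring of a finite structure $K$ whose dependency
relation is acyclic. Then $(K,s)\equiv(K/\C,\C(s))$ for every state $s$.
\end{lem}
\begin{proof}
First suppose that all colours other than $B$ are singletons. We use induction
on $|B|$, the case $|B|=1$ being trivial. If $B$ contains a cycle through two or
more states, contract one of its transitions, using (a). Otherwise $B$ has a
bottom state. All bottom states of $B$ have the same successors outside $B$ and
agree on having a self-loop. If there are two of them, they are strongly
bisimilar, and we identify them. If $v$ is the only one, choose
$u\in B\setminus\{v\}$ without successors in $B\setminus\{u,v\}$. As $u$ is not
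a bottom state, we have $u\to v$. This transition satisfies (b), and we contract
it. In each case the smaller structure inherits an admissible colouring with the
same quotient.

In general, we collapse the colours one at a time, each after those on which it
depends. When the turn of $B$ comes, its transitions reach at most one state of
each other colour. So the colouring that identifies only the states of $B$ is
admissible, and the first case applies. Afterwards $\C$ is still admissible, and
its quotient is unchanged.
\end{proof}

\begin{thm}\label{generate}
On finite pointed structures, $\approx$ equals $\equiv$.
\end{thm}
\begin{proof}
One inclusion follows from Lemma~\ref{contrsound}. For the other, let
$s\approx t$. We may assume that $s$ and $t$ lie in one finite structure $K$
and, after contractions of type (a), that $K$ is reduced. Let $\C$ be admissible
with $\C(s)=\C(t)$.

Define a finite structure $K'$ as follows. For each colour $B$ it has a state
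$(x,g)$ for every $x\in B$ and every function $g:B\to B$, with the label of $B$.
The transitions are:
\begin{itemize}
\item[--] $(x,g)\to(x,g')$ if $g'$ differs from $g$ in exactly one argument $y$,
and $g(y)\to g'(y)$;
\item[--] $(x,g)\to(x,g)$ if $g(y)\to g(y)$ for all $y\in B$;
\item[--] $(x,g)\to(z,\id_D)$ if $g(x)\to z$, the colour $D$ of $z$ is not $B$,
and every $g(y)$ has a successor in $D$.
\end{itemize}
Having the same second component is a strong bisimulation on $K'$. In
particular, $(s,\id_{\C(s)})$ and $(t,\id_{\C(t)})$ are strongly bisimilar. So
it suffices to show that $(K',(x,\id_{\C(x)}))\equiv(K,x)$ for every state $x$.

Give $(x,g)$ the colour $[x,u]$, where $u=g(x)$. Along a monochrome path the
values $g(y)$ with $y\neq x$ can all be moved to bottom states of $B$. These
have successors in all exits of $B$, and they have self-loops if $B$ is
divergent. It follows that the exits of $(x,g)$ are exactly the colours $[x,u']$
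with $u'\in N(u)\cap B$ and the colours $[z,z]$ with $z\in N(u)\setminus B$. As
$K$ is reduced, there is no infinite sequence of transitions of the first sort,
so $(x,g)$ is divergent iff $u\to u$. Hence the colouring is admissible, and
$[x,u]\mapsto u$ is a strong bisimulation between its quotient and $K$.

A transition of the third sort can enter the colour $[z,z]$ only in the state
$(z,\id_D)$. Therefore $[x,u]$ can depend only on colours $[x,u']$ with
$u'\in N(u)\cap B$. As $K$ is reduced, dependency is acyclic, and
Lemma~\ref{acyclic} completes the proof.
\end{proof}

\section{Deciding invariance}

In this section an \emph{automaton} is an alternating parity automaton in the
sense of \cite{Wi01}. Each of its states has a priority and one of the
instructions $\top$, $\bot$, $p$, $\neg p$, $q\wedge q'$, $q\vee q'$,
$\Diamond q$ and $\Box q$. Acceptance is defined by the usual game between
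Verifier and Refuter on pairs $(s,q)$. Compound instructions are implemented by
auxiliary states of priority $0$. Boolean operations on automata have linear
cost, and nonemptiness is decidable in exponential time \cite{Wi01}. Sentences
of the $\mu$-calculus and of \CTL{} translate into automata of linear size, and
those of \CTLS{} into automata of exponential size
\cite{Wi01,KVW00}.\footnote{The translation of \CTLS{} in \cite{KVW00} is stated
for total structures. Finite maximal paths are accommodated by giving the word
automata for path formulas a set of final states, to be used where $\Box\bot$
holds.}

An \emph{automaton with names} runs on a structure with three distinct named
states $o_1,o_2,o_3$. In addition to the above, it can test whether the current
state is $o_i$, and it can \emph{jump} to the position $(o_i,q)$, written
$@_{o_i}q$. The next lemma is a simple case of the analysis of nominals by
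Sattler \& Vardi \cite{SV01}. We include a proof because we need it for
automata.

\begin{lem}\label{names}
It is decidable in exponential time whether an automaton with names, started in
a given $o_i$, accepts some structure.
\end{lem}
\begin{proof}
Call the positions $(o_j,q)$ \emph{checkpoints}. A play \emph{passes} a
checkpoint when it enters it by a modal move or a jump. A \emph{summary} is a
directed graph on a set of checkpoints that contains the initial position, with
edges labelled by priorities, such that the largest label on every cycle is
even. A structure \emph{realises} the summary if from each vertex $f$ Verifier
can enforce one of the following. Either she wins without passing a checkpoint,
or the first checkpoint $f'$ that is passed and the largest priority $c$ seen on
the way form an edge $(f,c,f')$.

A structure is accepted iff it realises some summary. For a positional winning
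strategy yields a summary, consisting of the segments between checkpoints that
occur in its plays. Conversely, the strategies that realise a summary can be
concatenated to a winning strategy.

Fix a summary and an index $j$. Unfold the structure from $o_j$, stop every
branch at the next named state, and mark that state by a fresh proposition for
its name. The requirement on the vertices $(o_j,q)$ depends on this tree only.
It is checked by an ordinary automaton of polynomial size, which simulates the
given one until a jump occurs or a marked state is entered. This automaton
remembers the vertex $f$, the largest priority so far, and whether it has left
the root. If the three automata obtained in this way are nonempty, take a tree
accepted by each, and redirect all transitions into marked states to the
corresponding roots. The result realises the summary. So three nonemptiness
tests suffice for each of the exponentially many summaries.
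\end{proof}

\begin{thm}\label{decide}
For each of $\approx$, $\approx_s$ and $\dbs$, deciding whether a sentence is
invariant is EXPTIME-complete for \CTL{} and for the $\mu$-calculus, and
2EXPTIME-complete for \CTLS.
\end{thm}
\begin{proof}
``Upper bounds'': Every sentence is invariant under strong bisimilarity. By
Lemma~\ref{contrsound} and Theorems~\ref{generate} and~\ref{main}, $\varphi$ is
therefore invariant under $\approx$ iff no contraction of any structure changes
its validity. Let $\A$ be an automaton for $\varphi$, and consider structures
$K$ with a silent transition between named states $u\neq v$. The third name is
used for the initial state, in case it differs from $u$ and $v$.

Deleting $u\to v$ and identifying $u$ with $v$ amounts, up to strong
bisimilarity, to giving both states the successors of $v$ together with the
successors of $u$ other than $v$. So $\varphi$ is evaluated in the contracted
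structure by the automaton $\A^c$ in which $\Diamond q$ is replaced by
\[
 (\neg u\wedge\neg v\wedge\Diamond q)\ \vee\
 \bigl((u\vee v)\wedge(@_u\Diamond(\neg v\wedge q)\vee @_v\Diamond q)\bigr),
\]
and $\Box q$ by the dual instruction. Let $K^+$ be $K$ with transitions added
from $v$ to all successors of $u$ outside $\{u,v\}$. Then $\varphi$ is evaluated
in $K^+$ by the automaton $\A^+$ in which $\Diamond q$ is replaced by
\[
 \Diamond q\ \vee\ \bigl(v\wedge @_u\Diamond(\neg u\wedge\neg v\wedge q)\bigr),
\]
and $\Box q$ dually. The structures $K$ and $K^+$ yield the same contracted
structure, and $K=K^+$ if (b) holds. Consequently $\varphi$ fails to be
invariant iff there is such a $K$, with an initial state, in which either
\begin{itemize}
\item[--] a silent path leads from $v$ to $u$, and $\A$ and $\A^c$ disagree; or
\item[--] $u\to u$ implies $v\to v$, and $\A^+$ and $\A^c$ disagree.
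\end{itemize}
The instruction $\bigwedge_p(p\leftrightarrow @_u p)$ tests for having the label
of $u$. So both conditions can be expressed by automata with names whose size is
polynomial in that of $\A$, and Lemma~\ref{names} applies.

A sentence is invariant under $\approx_s$ iff it is invariant under $\approx$
and its validity is the same in $K$ and $K^\lambda$, for all $K$. The latter is
an equivalence test between $\A$ and the automaton in which $\Diamond q$ is
replaced by $\Diamond q\vee(\Box\bot\wedge q)$, and $\Box q$ dually. For $\dbs$
use $K^\circ$ and $\Diamond q\vee q$.

``Lower bounds'': Satisfiability is EXPTIME-hard for \CTL{} and 2EXPTIME-hard
for \CTLS{} \cite{Em90,VS85}; totality can be imposed by a conjunct
$\forall\G\Diamond\top$. Given $\varphi$, let
$\chi=\neg p\wedge\Diamond(p\wedge\varphi)$ with $p$ fresh. If $\varphi$ is
unsatisfiable, then so is $\chi$, and $\chi$ is invariant. Otherwise $\chi$
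holds in some state $s$. Add a state $s'$ with the label of $s$ and with $s$ as
its only successor. Then $s'\approx s$ and $s'\not\models\chi$, so $\chi$ is
invariant under none of the three equivalences.
\end{proof}

\section{Labelled transition systems and parallel composition}

Consider labelled transition systems (LTSs) over a finite set of visible actions
and the internal action $\tau$. The translation $\eta$ of \cite{DV95} turns an
LTS into a Kripke structure. The original states receive a dummy label, for
which we take $\emptyset$, and every transition with a visible action $a$ is
subdivided by a new state with label $\{a\}$. Two states of an LTS are branching
bisimulation equivalent with explicit divergence iff their images are related by
$\approx$ \cite[Sections 4 and 8]{GLT09}. We write $s\models^\eta\psi$ for
$\eta(s)\models\psi$.

\begin{cor}\label{lts}
A property of states of LTSs is definable in MSO and invariant under branching
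bisimulation equivalence with explicit divergence iff it has the form
$s\models^\eta\psi$ for a sentence $\psi$ of \mCTL.
\end{cor}
\begin{proof}
``If'': Invariance follows from Lemma~\ref{easy}. Up to strong bisimilarity, a
new state of the translation is determined by its label and its successor. So
the translation can be described in finitely many copies of the LTS, and the
property is definable in MSO.

``Only if'': Turn an arbitrary Kripke structure $K$ into an LTS
$\varepsilon(K)$, by giving $s\to t$ the action $a$ if $L(t)=\{a\}\neq L(s)$,
and the action $\tau$ otherwise. Under an admissible colouring of $K$, every
monochrome transition receives $\tau$, and the action of any other transition is
determined by the colours of its ends. So equivalent states of $K$ are
equivalent in $\varepsilon(K)$. Hence the pointed structures $(K,s)$ for which
$s$ has the property in $\varepsilon(K)$ form an MSO-definable class that is
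closed under $\approx$. By Corollary~\ref{mso} it is defined by some $\psi$.
Finally, $\varepsilon\circ\eta$ merely inserts a $\tau$-transition after each
visible transition, which leaves every state equivalent to what it was. So $s$
has the property iff $s\models^\eta\psi$.
\end{proof}

\noindent
One motive for \CTLSD{} in \cite{GLT09} was to express properties of the form
$s\,\|\,u\models^\eta\psi$, where $\|$ is interleaving, as properties of $s$
itself. With finite conjunctions this is not always possible in \CTLSD. Let $u$
perform an even number of actions $c$ and then stop after an action $d$. Let
$\psi$ ask for a maximal path whose visible actions form a word in $(ac)^*d$,
which is a \CTLSD{} property. If $s$ is a chain of $n$ actions $a$, then
$s\,\|\,u\models^\eta\psi$ iff $n$ is even, and on a single path no \CTLS{}
formula expresses this \cite{Wo83}. With fixed points the aim is achieved.

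\begin{cor}
For every sentence $\psi$ of \mCTL{} and every state $u$ of a finite LTS there
is a sentence $\psi'$ of \mCTL{} such that, for all $s$, we have
$s\,\|\,u\models^\eta\psi$ iff $s\models^\eta\psi'$.
\end{cor}
\begin{proof}
The interleaving with a fixed finite LTS can be described in finitely many
copies of the given LTS, so the property is definable in MSO. It is invariant,
because the equivalence is a congruence for $\|$ \cite[Section 5]{GLT09}. Now
apply Corollary~\ref{lts}.
\end{proof}

\section{Conclusion}

In branching time, banning the next state modality excludes properties that are
invariant under stuttering, and no finite set of invariant modalities brings
them all back. Until and divergence do suffice once fixed points are available:
they express every invariant property that is definable in MSO. Whether a given
formula is invariant, and hence may be checked on a minimised system, can be
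decided with the same complexity as satisfiability. We have not tried to
optimise the size of $\varphi^\sharp$, and we leave open how large the blow-up
has to be. We also leave open whether one can decide that a \CTLS{} formula has
an equivalent in \CTLSD.

\end{document}
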